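\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\JJ}{\mathcal J}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\NNN}{\mathcal N}
\newcommand{\lam}{\lambda}
\newcommand{\sqn}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{defn}[subsubsection]{Definition}

\begin{document}

\title{On shuffle relations for an arbitrary nilpotent operator}
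\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the variety of subspaces stable under a nilpotent operator of
arbitrary Jordan type. For each irreducible component we give a basis of
Pl\"ucker coordinates for the linear forms on it, and explicit generators
for the degree-one part of its ideal.

We then determine the Jordan types for which the shuffles of Kreiman,
Lakshmibai, Magyar and Weyman span all linear relations, for subspaces of
every dimension. They are the types with no three blocks of sizes
$a-2\ge b\ge c\ge2$. These results are characteristic free.

Finally, in characteristic zero, we show that the shuffles and the Pl\"ucker
quadrics generate the whole ideal whenever the variety is irreducible.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an algebraically closed field and $A=K[[t]]$. For a partition
$\lam=(\lam_1\ge\dots\ge\lam_n)$, let $V=\bigoplus_i(A/t^{\lam_i})e_i$. Let
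$Y(\lam,\ell)$ be the reduced variety of $\ell$-dimensional quotient modules
of $V$, in its Pl\"ucker embedding. Since $V^*\cong V$, this is also the
variety of $\ell$-dimensional subspaces stable under a nilpotent matrix of
Jordan type $\lam$. Its linear forms are the elements of $\wedge^\ell V$. The
coefficients of $z,z^2,\dots$ in $\wedge^\ell(1+zt)\,\omega$, for
$\omega\in\wedge^\ell V$, are the \emph{shuffles}. Together with the Pl\"ucker
quadrics they generate the \emph{shuffle ideal}, whose zero set is
$Y(\lam,\ell)$.

For rectangular $\lam$, the variety $Y(\lam,\ell)$ is an affine Schubert
variety. For a cofinal family of these, Kreiman, Lakshmibai, Magyar and Weyman
\cite{klmw} constructed a basis of admissible Pl\"ucker coordinates and proved
that the shuffles span the degree-one part of the ideal. Their conjecture that
the shuffles cut out the affine Grassmannian was proved by Muthiah, Weekes and
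Yacobi \cite{mwy}, who treated the finite-dimensional schemes of rectangular
type in \cite{mwy2}. In \cite{mwy} they conjectured that the shuffle ideal is
radical for every $\lam$. Hahn, Nebe, Stanojkovski and Sturmfels \cite{hnss}
found by computer that for $|\lam|\le8$ this fails exactly when
$\lam=(4,2,2)$ and $\ell=4$. They conjectured that the ideal is prime for
rectangular $\lam$.

In this paper we treat arbitrary $\lam$. Then $Y(\lam,\ell)$ is usually
reducible, and its components need not be Schubert varieties; see
\cite{sha,dig} for its geometry. We first extend both parts of the theorem of
\cite{klmw} to every irreducible component of every $Y(\lam,\ell)$
(Theorem \ref{main1}). The basis again consists of ``admissible'' Pl\"ucker
coordinates. The linear relations are ``partial shuffles'', each involving a
subset of the Jordan blocks.

Next we find the exact range of Jordan types in which the original shuffles
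suffice. They span the degree-one part of the ideal of $Y(\lam,\ell)$ for all
$\ell$ if and only if
\begin{equation}\tag{$*$}
\lam\ \text{has no three parts}\ a,b,c\ \text{with}\ a-2\ge b\ge c\ge2
\end{equation}
(Theorem \ref{main2}). Equivalently, $\lam$ has the form
$((r+1)^\alpha,r^\beta,s,1^\gamma)$. For every other $\lam$ we exhibit values
of $\ell$ for which the shuffle ideal defines a non-reduced scheme.

Our last result concerns all degrees. In characteristic zero, \emph{the
shuffle ideal is prime if and only if $Y(\lam,\ell)$ is irreducible}
(Theorem \ref{main3}). In particular it is prime for all $\ell$ exactly when
$\lam_1=\dots=\lam_{n-1}$. This includes the rectangular types.

We do not determine the whole ideal when $Y(\lam,\ell)$ is reducible. In
particular we leave open the following question, as well as the validity of
Theorem \ref{main3} in positive characteristic.

\medskip\noindent\textbf{Question:} Is the shuffle ideal radical whenever
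$\lam$ satisfies $(*)$?\medskip

The paper is arranged as follows. In \S\ref{sec2} we introduce the partial
shuffles, and in \S\ref{sec3} we treat the components. In \S\ref{sec4} we find
the equations of certain unions of affine Schubert varieties. We use them in
\S\ref{sec5} to prove the criterion $(*)$. In \S\ref{sec6} we pass to
nilpotent orbit closures and prove the result on prime ideals.

\section{Lattices and shuffles}\label{sec2}

\subsection{Notation}
Put $[m]=\{1,\dots,m\}$, and $x(S)=\sum_{i\in S}x_i$ for $x\in\ZZ^n$ and
$S\subset[n]$. Let $E=K[t]^n$, with basis $e_{i,c}=t^{c-1}e_i$, $c\ge1$. For a
tuple $\mathbf I=(I_1,\dots,I_n)$ of finite sets of positive integers, the
Pl\"ucker coordinate $p_{\mathbf I}\in\wedge E$ is the wedge of the $e_{i,c}$
with $c\in I_i$.

A lattice $L\subset A^n$ of colength $\ell$ gives a quotient $M=A^n/L$ of $E$
and a Pl\"ucker vector $[L]\in(\wedge^\ell E)^\vee$. Here $\vee$ denotes the
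span of the dual basis. We identify $M$ with $L$, so that $Y(\lam,\ell)$
consists of the $M$ in which $t^{\lam_i}e_i=0$ for all $i$. For a set $Z$ of
lattices, $\sqn Z$ is the span of their Pl\"ucker vectors. We write
$L_x=\bigoplus t^{x_i}Ae_i$ and $v_x=[L_x]$. For $S\subset[n]$, let
$M_S\subset M$ be the submodule generated by the $e_i$, $i\in S$.

Let $\Sh\subset\wedge^\ell V$ be the span of the shuffles, and let
$R(\lam,\ell)$ be the quotient of $\Sym(\wedge^\ell V)$ by the shuffle ideal.
Symmetric polynomials in $t_1,\dots,t_\ell$ act on the $\ell$-th exterior
power of any $K[t]$-module. The shuffles are the images of the elementary
symmetric polynomials $\sigma_1,\dots,\sigma_\ell$.

\subsection{Partial shuffles}
For $S=\{i_1<\dots<i_m\}$ and $d\in\ZZ$, put
$$\Psi_{S,d}=\sum_{c_1+\dots+c_m=d,\ c_j\ge1}
e_{i_1,c_1}\wedge\dots\wedge e_{i_m,c_m},
\qquad \Psi_{\emptyset,d}=\delta_{d,0}.$$
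A \emph{partial shuffle} is a product $\Psi_{S,d}\wedge p_{\mathbf I}$. For an
integer-valued function $f$ on the subsets of $[n]$, let $J(f)\subset\wedge E$
be the span of the partial shuffles with $d>f(S)$, and let
$J_\ell(f)=J(f)\cap\wedge^\ell E$. These relations are modelled on Tanisaki's
\cite{tan}.

\begin{lem}\label{basic}
\begin{enumerate}
\item $\Psi_{S,d}$ maps to zero in $\wedge M$ if $d>\dim M_S$.
\item Let $f_{\lam,\ell}(S)=\min(\lam(S),\ell)$. The image of
$J_\ell(f_{\lam,\ell})$ in $\wedge^\ell V$ lies in $\Sh$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $1\le m=|S|\le\ell<d$. Modulo $\sigma_1,\dots,\sigma_\ell$ we have
$$\prod_{i\le m}(1-t_iz)^{-1}=\prod_{m<i\le\ell}(1-t_iz).$$
So the complete symmetric polynomial $h_{d-m}(t_1,\dots,t_m)$ lies in the
ideal $(\sigma_1,\dots,\sigma_\ell)$. Hence, in any module and for any $\eta$
of degree $\ell-m$, the element $\Psi_{S,d}\wedge\eta$ is a sum of shuffles.
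This proves (2), because $\Psi_{S,d}=0$ in $\wedge V$ for $d>\lam(S)$. For
(1), apply it to $M_S$ with $\ell=\dim M_S$. The $\sigma_j$ vanish on
$\wedge^\ell M_S$, and the wedge pairing is perfect.
\end{proof}

\begin{rem}\label{reduce}
Two operations change neither $Y(\lam,\ell)$ nor $R(\lam,\ell)$. One replaces
each $\lam_i$ by $\min(\lam_i,\ell)$; this is Lemma \ref{basic}(2) with
$|S|=1$. The other replaces $\ell$ by $|\lam|-\ell$; see \cite[\S2]{hnss}.
\end{rem}

\section{The irreducible components}\label{sec3}

\subsection{The varieties $Z(k)$}
Let $r=\lam_1$, and let $(n_1,\dots,n_r)$ be the partition conjugate to
$\lam$. Let $k=(k_1,\dots,k_r)$ have sum $\ell$, with $0\le k_j\le n_j$.
Define $Z(k)\subset Y(\lam,\ell)$ to be the set of $M$ admitting a flag
$0=F_0\subset\dots\subset F_r=M$ with
$$\dim F_j/F_{j-1}=k_j,\qquad tF_j\subset F_{j-1},\qquad e_i\in F_{\lam_i}.$$
Let $L_j\subset A^n$ be the preimage of $F_j$. Given $L_j$, choosing $L_{j-1}$
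means choosing a $k_j$-dimensional quotient of the $n_j$-dimensional space
$L_j/(tL_j+\sum_{i>n_j}Ae_i)$. Thus $Z(k)$ is the image of a tower of
Grassmann bundles, so it is closed and irreducible. Taking $F_j=\ker t^j$
shows that the $Z(k)$ cover $Y(\lam,\ell)$. So \emph{every irreducible
component is some $Z(k)$}.

For any $k\in\ZZ^r$, put
$$f_k(S)=\sum_j\min(k_j,|S\cap[n_j]|).$$
On $Z(k)$ we have $\dim M_S\le f_k(S)$. Indeed,
$(M_S\cap F_j)/(M_S\cap F_{j-1})$ embeds in $F_j/F_{j-1}$. It also embeds in
the socle of $M_S/(M_S\cap F_{j-1})$, a module generated by $|S\cap[n_j]|$
elements. By Lemma \ref{basic}(1), $J_\ell(f_k)$ vanishes on $Z(k)$.

\begin{defn}
Let $k\in\ZZ^r$ and $I_i\subset[\lam_i]$. Start with $k$. For
$i=n,n-1,\dots,1$ in turn, arrange the first $\lam_i$ entries in weakly
decreasing order, and then subtract $1$ at the positions in $I_i$. We call
$p_{\mathbf I}$ \emph{admissible for $k$} if the result is the zero sequence.
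\end{defn}

By Pascal's rule and induction on $n$, there are $\prod_j\binom{n_j}{k_j}$
admissible coordinates.

\subsection{Generation by admissible coordinates}
We remove the last block, in the manner of \cite{gp,cl,bo}. Let
$E'=K[t]^{n-1}$. For a finite set $I$ of positive integers, put
$e_I=\bigwedge_{j\in I}e_{n,j}$ and $\|I\|=\sum_{j\in I}j$. Define
$$f^I(S)=f(S)-\#\{j\in I\mid j>f(S\cup n)-f(S)\},\qquad S\subset[n-1].$$

\begin{lem}\label{straight}
Suppose that $f(\{n\})\le\lam_n$, and that $f(S\cup n)\ge f(S)$ for all $S$.
For each $I\subset[\lam_n]$, let $\mathcal B_I$ span $\wedge^{\ell-|I|}E'$
modulo $J(f^I)$. Then the elements $\omega\wedge e_I$, $\omega\in\mathcal B_I$,
span $\wedge^\ell E$ modulo $J(f)$.
\end{lem}

\begin{proof}
We have $e_I\in J(f)$ unless $I\subset[\lam_n]$. By descending induction on
$\|I\|$, it suffices to show the following: for $d>f^I(S)$, the element
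$\Psi_{S,d}\wedge e_I$ is congruent modulo $J(f)$ to a sum of terms
$\omega\wedge e_{I'}$ with $\omega\in\wedge E'$ and $\|I'\|>\|I\|$.

Put $c=f(S\cup n)-f(S)$, $q=\#\{j\in I\mid j>c\}$, $e=t^ce_n$ and
$a_i=\Psi_{S,f(S)-i}$. We must treat $a_m\wedge e_I$ for $0\le m<q$. Expand
$\Psi_{S\cup n,f(S)+u}$ for $u>c$, and discard the $a_i$ with $i<0$, which lie
in $J(f)$. We obtain
$$\sum_{i\ge0}a_i\wedge t^ige\wedge\eta\in J(f)
\qquad(g\in K[t],\ \eta\in\wedge^{q-1}(K[t]e)).$$
The span of these elements is stable under the symmetric polynomials acting on
$\wedge^q(K[t]e)$. Let $\delta=e\wedge te\wedge\dots\wedge t^{q-1}e$. Take
$g=1$, and let $\eta$ be $\delta$ with the factor $t^me$ omitted. The relation
is then $\pm a_m\wedge\delta$ plus terms of higher $t$-degree in the last
block. The monomial $\bigwedge_{j\in I,\,j>c}e_{n,j}$ is a Schur polynomial
times $\delta$. Apply this polynomial to the relation, and multiply by the
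remaining factors of $e_I$.
\end{proof}

\begin{prop}\label{gen}
For any $k\in\ZZ^r$ with sum $\ell$, the admissible coordinates span
$\wedge^\ell E/J_\ell(f_k)$.
\end{prop}

\begin{proof}
We use induction on $n$, keeping $r\ge\lam_1$ fixed. Let $n=0$. If some
$k_j<0$, then $1\in J(f_k)$. Otherwise $k=0$ or $\wedge^\ell E=0$.

Let $n>0$. Sorting the first $\lam_n$ entries of $k$ does not change $f_k$, so
assume them weakly decreasing. For $j\le\lam_n$, we then have
$j>f_k(S\cup n)-f_k(S)$ if and only if $k_j\le|S|$. Thus
$(f_k)^I=f_{k-1_I}$, where $1_I$ is the indicator vector of $I$. Now apply
Lemma \ref{straight}.
\end{proof}

\subsection{Linear independence of admissible coordinates}
For a subspace $W\subset(\wedge^\ell E)^\vee$, let $W_I$ be the set of
$y\in(\wedge^{\ell-|I|}E')^\vee$ such that $W$ contains $y\otimes e_I^*$ plus
terms $y'\otimes e_{I'}^*$ with $\|I'\|<\|I\|$. Filtering by $\|I\|$ gives
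\begin{equation}\label{lower}
\dim W\ge\sum_I\dim W_I.
\end{equation}

\begin{lem}\label{lead}
Let $\mu\in\ZZ_{\ge0}^n$. Let $I=I^1\sqcup\dots\sqcup I^n\subset[\lam_n]$,
with $I^i\subset[\mu_i]$ and $I^n=[\mu_n]$. Let $W$ be stable under the
diagonal torus and under rescaling of $t$. Suppose that $W$ contains the
Pl\"ucker vectors of all the quotients
$$M=\bigoplus_i(A/t^{\mu_i})u_i,\qquad e_i\mapsto u_i\ \ (i<n),\qquad
e_n\mapsto u_n+\sum_{i<n}w_i,$$
where $w_i\in Au_i$ and $t^{\lam_n}w_i=0$. Then $v_x\in W_I$, where
$x_i=\mu_i-|I^i|$ for $i<n$.
\end{lem}

\begin{proof}
Let $p\in\wedge E'$ be the coordinate dual to $v_x$. For $y\in W$, let
$\pi(y)$ be the functional $y(p\wedge\,\cdot\,)$ on $\wedge^{|I|}(K[t]e_n)$.
On the quotients above, $\pi$ takes the value
$$\pm\bigwedge_i\bigl(\theta_i\wedge\theta_it\wedge\dots\wedge
\theta_it^{|I^i|-1}\bigr).$$
Here $\theta_i(ge_n)$ is the coefficient of $t^{\mu_i-1}u_i$ in $gw_i$, and
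$w_n=u_n$. The $n$-th factor is $\pm e_{I^n}^*$.

For $i<n$, the functional $\theta_i$ is an arbitrary element of
$(K[t]/t^m)^*$, where $m=\min(\mu_i,\lam_n)$. Write
$\theta_i(e_{n,j})=h_{m-j}$ and take $h_0=1$. The coordinates of the $i$-th
factor are, up to sign, Jacobi--Trudi determinants of distinct partitions in
the free variables $h_1,\dots,h_{m-1}$. They are therefore linearly
independent. So the values of this factor span $\wedge^{|I^i|}(K[t]/t^m)^*$,
which contains $e_{I^i}^*$.

It follows that $e_I^*=\pi(y)$ for some $y\in W$. We may take $y$ to have the
same torus weight and $t$-degree as $v_x\otimes e_I^*$. Among the coordinates
of weight $x$, only $p$ has minimal $t$-degree. So all the other terms of $y$
have $\|I'\|<\|I\|$.
\end{proof}

Let $0\le k_j\le n_j$. Let $\mu^{(m)}$ be the partition whose columns are the
$k_j$ with $n_j=m$. Let $G_m=\GL_m(A)$ act on the first $m$ coordinates, and
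put
$$Z^\circ(k)=G_1t^{\mu^{(1)}}G_2t^{\mu^{(2)}}\cdots G_nt^{\mu^{(n)}}A^n.$$
Factor each diagonal matrix $t^{\mu^{(m)}}$ according to the columns of
$\mu^{(m)}$. The partial products give lattices $L_j$ as in the definition of
$Z(k)$. Hence $Z^\circ(k)\subset Z(k)$.

\begin{prop}\label{lin}
$\dim\sqn{Z^\circ(k)}\ge\prod_j\binom{n_j}{k_j}$.
\end{prop}

\begin{proof}
We may assume that the first $\lam_n$ entries of $k$ are weakly decreasing.
Let $I\subset[\lam_n]$ satisfy $0\le k_j-1_I(j)\le n-1$ for $j\le\lam_n$.
Apply Lemma \ref{lead} with $\mu=\mu^{(n)}$, $I^i=\{j\in I\mid k_j=i\}$ and
$W=\sqn{G_nL_\mu}$. We obtain $v_x\in W_I$, where $x$ is the partition with
columns $k_j-1_I(j)$, $j\le\lam_n$.

Let $\gamma\in G_1t^{\mu^{(1)}}\cdots G_{n-1}t^{\mu^{(n-1)}}$. The map
$L\mapsto\gamma L$ is induced by a linear map on Pl\"ucker vectors which acts
only on the factor $(\wedge E')^\vee$. Namely, transport functionals to
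$\gamma A^{n-1}$, extend them to $A^{n-1}$, and wedge with $[\gamma A^{n-1}]$.
Hence $[\gamma L_x]\in\sqn{Z^\circ(k)}_I$. The lattices $\gamma L_x$ make up
$Z^\circ(k-1_I)$. The result follows from \eqref{lower}, induction on $n$ and
Pascal's rule.
\end{proof}

Since $J_\ell(f_k)$ vanishes on $Z(k)$, Propositions \ref{gen} and \ref{lin}
give:

\begin{thm}\label{main1}
The admissible Pl\"ucker coordinates for $k$ form a basis of the degree-one
part of the homogeneous coordinate ring of $Z(k)$. The degree-one part of the
ideal of $Z(k)$ is spanned by the partial shuffles
$\Psi_{S,d}\wedge p_{\mathbf I}$ with $d>f_k(S)$. Moreover
$\sqn{Z(k)}=\sqn{Z^\circ(k)}$.
\end{thm}

\begin{rem}
For rectangular $\lam$, the space $\sqn{Z(k)}$ is a level-one Demazure module.
Over $\mathbb C$, its dimension is then known from Chari and Loktev \cite{cl},
and the relations correspond, weight by weight, to those of Brundan and Ostrik
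\cite{bo}.
\end{rem}

\section{Unions of affine Schubert varieties}\label{sec4}

\subsection{The varieties $X(f)$}
Let $F=K((t))$. We now allow all lattices in $F^n$. Those of virtual colength
$\ell$ form a copy of the reduced affine Grassmannian of $\SL_n$. Its Schubert
cells are the orbits $BL_x$ with $x([n])=\ell$, where
$$B=\Bigl\{g\in\SL_n(A)\Bigm| ge_i\in\sum_{j\ge i}Ae_j+tA^n
\ \text{for all}\ i\Bigr\}.$$
Their Pl\"ucker vectors lie in the semi-infinite wedge space $\FF_\ell$. Its
basis is indexed by the sets of pairs $(i,c)\in[n]\times\ZZ$ which differ from
$\{c\le0\}$ in finitely many places, with excess $\ell$. The sets containing
$\{c\le0\}$ span $(\wedge^\ell E)^\vee$. Let $\LL$ be the Pl\"ucker line
bundle.

We use three standard facts, valid in every characteristic \cite{mat,li,fal}.
\begin{itemize}
\item[(F1)] Let $X$ be a finite union of Schubert varieties in a partial
affine flag variety of $\SL_n$. Every section over $X$ of the pullback of
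$\LL$ by one of the projections is a linear form. (Restriction to $X$ is
surjective, and by \cite{klmw} the Pl\"ucker coordinates span the sections on
a cofinal family of Schubert varieties.)
\item[(F2)] The ideal of a Schubert variety, in the homogeneous coordinate
ring of a larger one, is generated in degree one.
\item[(F3)] Scheme-theoretic intersections of Schubert varieties are reduced.
\end{itemize}
Gluing sections by (F3) and lifting them by (F1), we obtain
\begin{equation}\label{cap}
\sqn{X_1}\cap\sqn{X_2}=\sqn{X_1\cap X_2}
\end{equation}
for Schubert varieties $X_1,X_2$.

Let $\psi_{S,d}:\FF_\ell\to\FF_{\ell-|S|}$ be contraction with the sum
defining $\Psi_{S,d}$, now taken over all $c_j\in\ZZ$. On each vector this sum
is finite. Under conjugation by the centrally extended group $\SL_n(F)$, the
operators $\psi_{S,d}$ transform like the vectors
$t^de_{i_1}\wedge\dots\wedge e_{i_m}$ of $\wedge_F^mF^n$. We have
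\begin{equation}\label{ext}
\psi_{S,d}\,v_x=0\ \text{ for }d>x(S),\qquad
\psi_{S,x(S)}\,v_x=\pm v_{x-1_S}.
\end{equation}

\begin{defn}
An integer-valued function $f$ with $f(\emptyset)=0$ is \emph{stable} if, for
all $i<j$ and all $U\subset[n]\setminus\{i,j\}$,
\begin{gather}
f(U\cup i)+f(U\cup j)\ge f(U)+f(U\cup i\cup j),\label{sub}\\
f(U\cup j)\le f(U\cup i)\le f(U\cup j)+1.\label{iw}
\end{gather}
For such $f$, put $\ell=f([n])$. Let $W(f)\subset\FF_\ell$ be the common
kernel of the $\psi_{S,d}$ with $d>f(S)$, and let
$X(f)=\{L\mid[L]\in W(f)\}$.
\end{defn}

Condition \eqref{iw} says that the closed span $\Pi(f)$ of these operators is
$B$-stable. By \eqref{ext}, $X(f)$ is the union of the cells $BL_x$, where $x$
runs over the integer points of the polytope
$$P(f)=\{x\mid x([n])=\ell,\ \ x(S)\le f(S)\ \text{for all}\ S\}.$$
Condition \eqref{sub} says that $f$ is submodular. By \cite{edm}, the vertices
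of $P(f)$ are obtained by imposing $x(S)=f(S)$ along a maximal chain of
subsets. In particular, the integer points of $P(f)$ determine $f$. See
\cite{bb} for submodularity in the case of a single Schubert variety.

The \emph{rotation} $e_1\mapsto e_2\mapsto\dots\mapsto e_n\mapsto te_1$
normalizes $B$ and permutes the simple affine reflections cyclically. It acts
on stable functions, compatibly with $W(f)$ and $X(f)$.

\begin{lem}\label{symm}
Let $f$ be stable and symmetric, so that $f(S)=\mu_1+\dots+\mu_{|S|}$ with
$\mu$ weakly decreasing. Then $X(f)=\overline{G_nL_\mu}$ and
$W(f)=\sqn{X(f)}$.
\end{lem}

\begin{proof}
The two varieties contain the same $L_x$. Let $y\in W(f)$. After multiplying
all lattices by a power of $t$, we may assume that $\mu_n>0$ and
$y\in(\wedge^\ell E)^\vee$. The component of $\psi_{S,d}\,y$ in
$(\wedge E)^\vee$ is the contraction of $y$ with $\Psi_{S,d}$. So $y$
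annihilates $J_\ell(f)$. Now $f=f_k$, where $\lam=(\mu_1^n)$ and $k$ is
conjugate to $\mu$. By Theorem \ref{main1}, $y\in\sqn{G_nL_\mu}$.
\end{proof}

\subsection{The ideal sheaf of $X(f)$}
The next proof raises a bad locus by minimal parabolic subgroups. This device
goes back to Seshadri's proof of normality \cite{ses}; see also \cite{bri}.

\begin{prop}\label{sheaf}
For stable $f$, the coordinates of the maps $\psi_{S,d}$, $d>f(S)$, generate
the ideal sheaf of $X(f)$ in any Schubert variety containing it.
\end{prop}

\begin{proof}
Let $\JJ(f)$ be the sheaf they generate, let $\II(f)$ be the ideal sheaf, and
put $\QQ(f)=\II(f)/\JJ(f)$. We always work in a sufficiently large Schubert
variety $X$. The support of $\QQ(f)$ is a union of cells of $X(f)$. It is
empty for symmetric $f$, by Lemma \ref{symm} and (F2).

Suppose that the assertion fails. Among the pairs $(f,y)$ with $L_y$ in the
support of $\QQ(f)$, choose one minimizing $\dim X(f)-\dim BL_y$. Let $s$ be a
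simple reflection with $sy>y$, and let $P_s\supset B$ be its minimal parabolic
subgroup. We claim that there is another minimal pair $(f',sy)$ with
$X(f')=P_sX(f)$. By rotation, we may assume that $s$ exchanges $i$ and
$j=i+1$.

Put $f'(S)=\max(f(S),f(sS))$. This differs from $f$ only on sets containing
$j$ but not $i$. Inequality \eqref{sub} for the pair $i,j$ is clearly
preserved. For any other pair we may arrange, by applying $s$, that $f'=f$ on
the four sets involved. The operators $\psi_{S,d}$ span trivial and
two-dimensional representations of the subgroup $\SL_2\subset P_s$. So
$\Pi(f')$ is the largest $P_s$-stable subspace of $\Pi(f)$. Thus $f'$ is
stable, and $X(f')\supset P_sX(f)$.

For the reverse inclusion, let $x\in P(f')$ be an integer point with
$x_i\ge x_j$. We show that $x\in P(f)$. Otherwise $x(U\cup j)>f(U\cup j)$ for
some $U$ avoiding $i,j$. Then $x(U\cup i)\ge f(U\cup i)$ by \eqref{iw}, and
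$$f(U\cup i)+f(U\cup j)<x(U)+x(U\cup i\cup j)\le f(U)+f(U\cup i\cup j).$$
This contradicts \eqref{sub}.

Take $X$ to be $P_s$-stable, and consider
$q:P_s\times^BX\cong\PP^1\times X\to X$. The three $B$-equivariant sheaves
attached to $f$ induce sheaves $\widetilde\JJ,\widetilde\II,\widetilde\QQ$ on
the source. The sheaf $\widetilde\JJ$ is generated by equations of degree at
most one on $\PP^1$, because the representations of $\SL_2$ above have
dimension at most two. Hence $R^1q_*\widetilde\JJ=0$. We also have
$q_*\widetilde\II=\II(f')$ and $q_*\widetilde\JJ\supset\JJ(f')$. So $\QQ(f')$
maps onto $q_*\widetilde\QQ$.

By minimality, $L_{sy}$ is not in the support of $\QQ(f)$. The support of
$\widetilde\QQ$ therefore meets $q^{-1}(L_{sy})$ in a finite non-empty set. So
$q_*\widetilde\QQ$, and hence $\QQ(f')$, is non-zero at $L_{sy}$. Since
$\dim X(f')\le\dim X(f)+1$, the claim follows.

Every $y'$ with the same sum as $y$ and $y'_1\gg\dots\gg y'_n$ lies above $y$
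in the weak order. Indeed, an alcove deep in a Weyl chamber lies beyond any
given finite set of walls meeting that chamber. Apply the claim repeatedly to
pass from $y$ to $y'$. Then continue along a reduced word for the longest
element of $S_n$; each of these steps also raises the cell. We reach a pair
for which $X(f)$ is $\SL_n(K)$-stable. Its function $f$ is symmetric, a
contradiction.
\end{proof}

\subsection{Linear forms on $X(f)$}

\begin{prop}\label{step}
Let $f$ and $f^-$ be stable functions which agree except at one proper subset
$S$, where $f^-(S)=f(S)-1$. If $W(f)=\sqn{X(f)}$, then
$W(f^-)=\sqn{X(f^-)}$.
\end{prop}

\begin{proof}
Put $\psi=\psi_{S,f(S)}$, so that $W(f^-)=W(f)\cap\ker\psi$. On $W(f)$, the
map $\psi$ is $B$-equivariant up to a character. By \eqref{ext}, for
$L\in X(f)\setminus X(f^-)$ the vector $\psi[L]$ is a Pl\"ucker vector of a
lattice $L^+$ with $L\subset L^+\subset t^{-1}L$. The closure $\widetilde X$
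of the set of pairs $(L,L^+)$ is a union of Schubert varieties. On it, $\psi$
is a map of line bundles
$\mathrm{pr}_1^*\LL^{-1}\to\mathrm{pr}_2^*\LL^{-1}$, non-zero on a dense open
set.

Let $\omega$ be a linear form vanishing on $X(f^-)$. By Proposition
\ref{sheaf}, $\omega$ lies locally on $X(f)$ in the ideal generated by the
coordinates of $\psi$. Thus $\omega/\psi$ is a regular section of
$\mathrm{pr}_2^*\LL$ on $\widetilde X$. By (F1), it is a linear form $\eta$.
Then $\omega=\eta\circ\psi$ on $X(f)$, hence on $W(f)$. So $\omega$ vanishes
on $W(f^-)$.
\end{proof}

\section{The degree-one part of the ideal}\label{sec5}

\subsection{A nilpotent Pl\"ucker coordinate}

\begin{prop}\label{bad}
Let $a,b,c$ be three parts of $\lam$ with $a-2\ge b\ge c\ge2$. Let $D$ be a
set of indices of other parts, and suppose that
$$b+2\le\ell-\lam(D)\le a+c-2.$$
Then some Pl\"ucker coordinate vanishes on $Y(\lam,\ell)$ but not on the
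scheme defined by the shuffle ideal.
\end{prop}

\begin{proof}
Renumber the blocks so that $e_1,e_2,e_3$ generate those of sizes $a,b,c$.
Write $\ell-\lam(D)=b+2+u+u'$ with $0\le u\le a-b-2$ and $0\le u'\le c-2$. Put
$$I_1=[u+1]\cup\{u+b+2\},\qquad I_2=[b-1],\qquad I_3=[u'+1].$$
Put $I_i=[\lam_i]$ for $i\in D$, and $I_i=\emptyset$ otherwise.

Suppose that the factors of $p_{\mathbf I}$ form a basis of some
$M\in Y(\lam,\ell)$. Then $t^{u+b+1}e_1\notin M_D$. Since $t^b$ kills $e_2$
and $e_3$, it follows that $t^{u+1}e_1\ne0$ in $M/M_{D\cup\{2,3\}}$. But this
quotient is spanned by the $t^je_1$ with $j\le u$ or $j=u+b+1$, which is
impossible. So $p_{\mathbf I}$ vanishes on $Y(\lam,\ell)$.

Now let $C=K[x,y]/(x^b,y^2)$, and consider the monic polynomials
$$P_1=t^u(t-x)(t+y),\qquad P_2=\frac{t^b-x^b}{t-x},\qquad P_3=t^{u'}(t-y).$$
Put $P_i=t^{|I_i|}$ for $i>3$. In $C[t]$, each $P_i$ divides $t^{\lam_i}$, and
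$\prod P_i=t^\ell$. Thus $\bigoplus C[t]/(P_i)$ is a quotient of $V\otimes C$,
free of rank $\ell$, on which $\det(1+zt)=1$. It is a $C$-point of the
Grassmannian at which all shuffles vanish. Up to sign, the value of
$p_{\mathbf I}$ there is the coefficient of $t$ in the remainder of $t^{b+1}$
modulo $(t-x)(t+y)$. This is $h_b(x,-y)=-x^{b-1}y\ne0$.
\end{proof}

For $\lam=(4,2,2)$ this is the coordinate found by computer in
\cite[\S3]{hnss}.

\subsection{The criterion}

\begin{prop}\label{good}
If $n\le1$ or $\lam_1\le\lam_{n-1}+1$, then every linear form vanishing on
$Y(\lam,\ell)$ lies in $\Sh$.
\end{prop}

\begin{proof}
We may add blocks to $V$. Indeed, a form vanishing on $Y(\lam,\ell)$ also
vanishes on the larger variety, and projection to $V$ takes shuffles to
shuffles. So we assume that $n\ge3$, that $\lam_1\le\lam_{n-1}+1$, and that
$\lam([n-1])\ge\ell$.

Put $s=\lam_n$, $f=f_{\lam,\ell}$ and $W=\sqn{Y(\lam,\ell)}$. Fix
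$I\subset[s]$, and put $\ell'=\ell-|I|$. By Lemmas \ref{basic}(2) and
\ref{straight}, and by \eqref{lower}, it suffices to show that $W_I$ contains
the annihilator of $J_{\ell'}(f^I)$. We have
$$f^I(S)=G(\lam(S)),\qquad G(z)=\min(z,\ell)-\#\{j\in I\mid j>\ell-z\}.$$
If $I\not\subset[\ell]$, then $f^I(\emptyset)<0$ and the annihilator is zero.
So let $I\subset[\ell]$.

\smallskip\noindent\emph{Step 1: $f^I$ is stable.} Let $\mathcal G$ be the set
of functions $H:\ZZ\to\ZZ$ with increments $0$ or $1$, such that $H(z)=z$ for
$z\le\max(0,\ell-s)$ and $H(z)=\ell'$ for $z\ge\ell$. It contains $G$. We show
that $S\mapsto H(\lam(S))$ is stable on $[n-1]$ for every $H\in\mathcal G$.
Condition \eqref{iw} is clear. For \eqref{sub} we need
$$H(z+u)+H(z+v)\ge H(z)+H(z+u+v)\qquad(u,v\ge s).$$
This is immediate if $z+u$ or $z+v$ is at most $\ell-s$ or at least $\ell$.
Otherwise $H(z+u)\ge z+u-|I|$ and $H(z+v)\ge\ell-s$. The left side is then at
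least $z+\ell'$, which bounds the right side.

\smallskip\noindent\emph{Step 2: $W(f^I)=\sqn{X(f^I)}$.} The largest element
of $\mathcal G$ is $\min(z,\ell')$. The corresponding function is
$\min(f_1,f_2)$, where $f_1(S)=\ell'$ for $S\ne\emptyset$, while
$f_2(S)=\lam(S)$ for $S\ne[n-1]$ and $f_2([n-1])=\ell'$. Both are stable. The
first is symmetric, and the second is obtained from a symmetric function by
rotations. So the equality holds for $\min(f_1,f_2)$, by Lemma \ref{symm} and
\eqref{cap}.

We can descend from $\min(z,\ell')$ to $G$ within $\mathcal G$, lowering one
value $H(z)$ by $1$ at a time. Perform each such move on the sets $S$ with
$\lam(S)=z$ one by one, in weakly decreasing order of $\sum_{i\in S}i$. This
order preserves \eqref{iw}. Condition \eqref{sub} is also preserved. It holds
before and after the whole move, and in each instance of it the sets with
$\lam(S)=z$ occur on one side only. Proposition \ref{step} now gives the
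assertion.

\smallskip\noindent\emph{Step 3: the annihilator lies in $W(f^I)$.} Separate
the factors with $c_j\le0$ in $\psi_{S,d}$. This writes it as a sum of
multiples of contractions with $\Psi_{U,d'}$, where $U\subset S$ and
$d'\ge d$. If $d>f^I(S)$, then $d'>f^I(U)$, since $f^I$ is increasing.

\smallskip\noindent\emph{Step 4: $\sqn{X(f^I)}\subset W_I$.} Let $x$ be the
vertex of $P(f^I)$ given by a maximal chain in $[n-1]$. If $i$ enters the
chain at the step from $S$ to $S\cup i$, put
$$\mu_i=f(S\cup i)-f(S),\qquad
I^i=\{j\in I\mid\ell-\lam(S\cup i)<j\le\ell-\lam(S)\}.$$
Put $\mu_n=0$. The $I^i$ partition $I$, and $x_i=\mu_i-|I^i|$. Also
$I^i\subset[\mu_i]$, because $s\le\lam_i$. By Lemma \ref{lead}, $v_x\in W_I$.

The group $B\subset\SL_{n-1}(A)$ acts on $V$, since
$\lam_1\le\lam_{n-1}+1$. So $\{L\in X(f^I)\mid[L]\in W_I\}$ is closed and
$B$-stable. Let $x\in P(f^I)$ be an integer point which is not a vertex. The
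sets with $x(S)=f^I(S)$ are closed under union and intersection, and they
include no maximal chain. Hence they fail to separate some $i\ne j$, and both
points $x\pm(1_{\{i\}}-1_{\{j\}})$ lie in $P(f^I)$. Each is an affine
reflection of $x$. One of them is farther than $x$ from a fixed interior point
of the fundamental alcove, so it is larger in the Bruhat order. Thus every
cell of $X(f^I)$ lies in the closure of the cell of a vertex. This completes
Step 4 and the proof.
\end{proof}

\begin{thm}\label{main2}
The shuffles span the degree-one part of the ideal of $Y(\lam,\ell)$ for every
$\ell$ if and only if $\lam$ satisfies $(*)$. If $(*)$ fails, the shuffle
ideal defines a non-reduced scheme for some $\ell$.
\end{thm}

\begin{proof}
If $(*)$ fails, apply Proposition \ref{bad} with $\ell=b+2$. If $(*)$ holds,
Proposition \ref{good} applies once the parts equal to $1$ are deleted. To
restore such a part, write
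$$\wedge^\ell(V\oplus Ke)=\wedge^\ell V\oplus(\wedge^{\ell-1}V\wedge e),
\qquad te=0.$$
The space of shuffles splits accordingly. Suppose that
$\omega_0+\omega_1\wedge e$ vanishes on all quotients. Evaluating on the
quotients $M$ and $M'\oplus Ke$, where $M$ and $M'$ are quotients of $V$,
shows that $\omega_0$ vanishes on $Y(\lam,\ell)$ and $\omega_1$ on
$Y(\lam,\ell-1)$.
\end{proof}

\section{Nilpotent orbit closures and the whole ideal}\label{sec6}

In this section $K$ has characteristic zero, and $M$ is a fixed vector space
of dimension $\ell$. Let $\NNN_\mu\subset\End M$ be the closure of the
nilpotent orbit of Jordan type $\mu$.

\subsection{A vanishing theorem}
Let $k_1,\dots,k_r$ be positive integers with sum $\ell$. Let $T$ be the
variety of pairs $(N,F_\bullet)$, where $F_\bullet$ is a flag in $M$ with
$\dim F_j/F_{j-1}=k_j$, and $NF_j\subset F_{j-1}$. Put $U_j=M/F_j$. We combine
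the column-by-column induction of Kraft and Procesi \cite{kp} with the
geometric method for syzygies \cite{wey}.

\begin{lem}\label{van}
Let $c_1,\dots,c_{r-1}\ge0$ satisfy
\begin{equation}\label{window}
k_b-1+c_a+\dots+c_{b-1}\le k_a\qquad(1\le a<b\le r).
\end{equation}
\begin{enumerate}
\item Let $\mathcal E=\bigotimes_{j<r}\mathcal E_j$, where $\mathcal E_j$ is a
tensor product of at most $c_j$ exterior powers of $U_j^*$. Then
$H^{>0}(T,\mathcal E)=0$.
\item As modules over $K[\End M]$, $H^0(T,\OO)$ is generated by $1$, and if
$c_j>0$ then $H^0(T,U_j^*)$ is generated by the $\xi N^j$, $\xi\in M^*$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. Put $U=U_1$. Let $T_1$
be the total space of $\Hom(U,M)$ over the Grassmannian of the $F_1$. Let $T'$
be the analogue of $T$ for $U$ and $k_2,\dots,k_r$. Locally on the
Grassmannian, $T\to T_1$ is the pullback of $T'\to\End U$ along a smooth map.
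Put $\mathcal E'=\bigotimes_{j\ge2}\mathcal E_j$ and $H=H^0(T',\mathcal E')$.
By induction, the derived direct image of $\mathcal E$ on $T_1$ is
$\mathcal E_1$ tensored with the pullback of $H$.

We bound the weights in the minimal $\GL(U)$-equivariant free resolution of
$H$ over $K[\End U]$. Put $Q_b=F_b/F_{b-1}$. By the Koszul resolution of $T'$,
the representations that occur are constituents of the cohomology of
$\wedge^\bullet\mathfrak p\otimes\mathcal E'$ on the flag variety of $U$. Here
$\mathfrak p$ is the bundle of parabolic subalgebras, with graded pieces
$Q_a\otimes Q_b^*$, $2\le a\le b$. In any weight of
$\wedge^\bullet\mathfrak p\otimes\mathcal E'$, the entries belonging to $Q_b$
are at least
$$-(k_2+\dots+k_{b-1})-(k_b-1)-(c_2+\dots+c_{b-1}).$$
In Bott's theorem the blocks are listed in the order $Q_r,\dots,Q_2$, and one
adds $(\dim U-1,\dots,1,0)$. This adds at least $k_2+\dots+k_{b-1}$ to those
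entries. The smallest entry of the sum is the last entry of the resulting
highest weight. By \eqref{window}, it is at least $c_1-k_1$.

The direct image of $\mathcal E$ therefore has a finite resolution by sums of
bundles $S_\alpha U\otimes\OO_{T_1}$, with all $\alpha_i\ge-k_1$. Tensoring
with $\Sym(U\otimes M^*)$ preserves this bound. By Bott's theorem on the
Grassmannian, these bundles have no higher cohomology. This proves (1). It
also shows that $H^0(T,\mathcal E)$ is a quotient of the sections of the
zeroth term.

In (2), the zeroth term is $\OO$ or $U^*\otimes\OO$, by induction. Consider
pairs of maps $\phi:M\to U$ and $\beta:U\to M$, so that $N=\beta\phi$. The
non-surjective $\phi$ have codimension $k_1+1\ge2$. Hence the sections on
$T_1$ are the $\GL(U)$-invariants, respectively the $U^*$-valued covariants,
of all pairs $(\phi,\beta)$. By the first fundamental theorem, these are
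generated over $K[\End M]$ by $1$, respectively by the $\xi\beta$. Since
$\xi\beta(\phi\beta)^{j-1}\phi=\xi N^j$, assertion (2) follows.
\end{proof}

\begin{prop}\label{prime}
Let $\mu$ be a partition of $\ell$ with conjugate $(k_1,\dots,k_r)$, and
suppose that
\begin{equation}\label{bal}
n_a-k_a\le n_b-k_b+1\qquad(1\le a<b\le r).
\end{equation}
Then the entries of $N^{\lam_1}w_1,\dots,N^{\lam_n}w_n$ generate a prime ideal
$\mathfrak a$ in the coordinate ring of
$\NNN_\mu\times M^n=\{(N,w_1,\dots,w_n)\}$.
\end{prop}

\begin{proof}
Let $c_j=n_j-n_{j+1}$ be the number of parts of $\lam$ equal to $j$. Then
\eqref{bal} is \eqref{window}. On $T\times M^n$, the conditions
$w_i\in F_{\lam_i}$, for $\lam_i<r$, define a vector bundle $T^+$ over $T$. It
is the zero scheme of a regular section of $\bigoplus U_{\lam_i}$. By Lemma
\ref{van}(1), the Koszul resolution of $\OO_{T^+}$ remains exact on global
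sections. The image of $T$ in $\End M$ is $\NNN_\mu$. So Lemma \ref{van}(2)
identifies the domain $H^0(T^+,\OO)$ with
$K[\NNN_\mu\times M^n]/\mathfrak a$.
\end{proof}

\subsection{Passage to invariants}
Let $X=Y((\ell^n),\ell)$. This is the Schubert variety of all lattices of
colength $\ell$ in $A^n$.

\begin{lem}\label{free}
$R((\ell^n),\ell)$ is the homogeneous coordinate ring $K[X]$.
\end{lem}

\begin{proof}
Let $y$ be a functional on $R((\ell^n),\ell)_d$. View it in
$\FF_\ell^{\otimes d}$, inside the semi-infinite wedge space of
$F^n\otimes K^d$. By the Pl\"ucker relations, $y$ is a combination of $d$-th
powers of decomposable vectors. So it is killed by $\mathfrak{sl}_d$. By the
shuffle relations, it is fixed by $1+zt$ acting on any one tensor factor. So
it is killed by the diagonal matrices in $t\,\mathfrak{gl}_d[t]$. Taking
brackets, we see that it is killed by
$\mathfrak{sl}_d+t\,\mathfrak{gl}_d[t]$.

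By level-rank duality \cite{fre,has}, the vectors of $\FF_\ell^{\otimes d}$
killed by this algebra form an irreducible
$\widehat{\mathfrak{sl}}_n$-module. This module contains the
$[L]^{\otimes d}$, and so it is spanned by them. Hence $y$ is a functional on
$K[X']_d$ for some Schubert variety $X'\supset X$. By Proposition \ref{good},
$y\in\sqn X^{\otimes d}$. By (F2), it is a functional on $K[X]_d$.
\end{proof}

From now on, let $\mu$ consist of the first $\ell$ boxes of $\lam$, read row
by row.

\begin{prop}\label{inv}
If $\lam_1\le\ell$, then
$R(\lam,\ell)=(K[\NNN_\mu\times M^n]/\mathfrak a)^{\SL(M)}$, where
$\mathfrak a$ is generated by the entries of the $N^{\lam_i}w_i$.
\end{prop}

\begin{proof}
Send $e_{i,c}$ to $N^{c-1}w_i$, and Pl\"ucker coordinates to the corresponding
determinants. By the first fundamental theorem for a matrix and vectors
\cite{pro}, this maps $K[X]$ onto $K[\NNN_\mu\times M^n]^{\SL(M)}$, since the
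traces vanish. The kernel is the ideal of $\overline{G_nL_\mu}$. By (F2) and
Theorem \ref{main1}, it is generated by $J_\ell(f)$, where
$f(S)=\mu_1+\dots+\mu_{|S|}$. As $f\ge f_{\lam,\ell}$, these forms vanish in
$R(\lam,\ell)$, by Lemma \ref{basic}(2).

By Lemma \ref{free}, $R(\lam,\ell)$ is therefore the quotient of
$K[\NNN_\mu\times M^n]^{\SL(M)}$ by the determinants having a column $N^jw_i$
with $j\ge\lam_i$. By reductivity, every invariant in $\mathfrak a$ has the
form $\sum_i\Phi_i(N,w,N^{\lam_i}w_i)$, where $\Phi_i$ is an invariant linear
in one additional vector. By the first fundamental theorem again, it lies in
the ideal generated by these determinants.
\end{proof}

\subsection{Prime shuffle ideals}

\begin{lem}\label{irr}
Suppose that $\lam_1\le\min(\ell,|\lam|-\ell)$ and that $Y(\lam,\ell)$ is
irreducible. Then $\lam=(r^{q+q'},s_1,s_2)$ and $\mu=(r^q,\rho)$, with
$0\le s_2\le\rho\le s_1\le r$ and $\rho<r$. In particular \eqref{bal} holds.
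\end{lem}

\begin{proof}
Write $\mu=(\lam_1,\dots,\lam_q,\rho)$ with $0\le\rho<\lam_{q+1}$. Likewise,
let $\nu=(\lam_1,\dots,\lam_{q'},\rho')$ consist of the first $|\lam|-\ell$
boxes. We have $q,q'\ge1$. In the dominance order, $\mu$ is the largest type
of a quotient, and $\nu$ is the largest type of its kernel. Each occurs on a
non-empty open subset of $Y(\lam,\ell)$, so some point has both.

At this point, the summand $A/t^{\lam_1}$ of the quotient splits off from $V$,
because $t^{\lam_1}V=0$. Repeating this $q$ times, we find that the kernel is
a submodule with cyclic quotient in a module of type
$(\lam_{q+1},\lam_{q+2},\dots)$. Therefore
$$\lam_{q+i}\ge\nu_i\ge\lam_{q+i+1}\qquad(i\ge1).$$
The cases $i\le q'$ give $\lam_1=\dots=\lam_{q+q'}=r$. The case $i=q'+2$ shows
that at most two further parts $s_1\ge s_2$ are non-zero. The case $i=q'+1$
gives $s_1\ge\rho'\ge s_2$. Since $\rho+\rho'=s_1+s_2$, the same bounds hold
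for $\rho$. It follows that $n_j-k_j\in\{q',q'+1\}$ for all $j\le r$.
\end{proof}

\begin{thm}\label{main3}
In characteristic zero, the shuffle ideal is prime if and only if
$Y(\lam,\ell)$ is irreducible. In that case the shuffles and the Pl\"ucker
quadrics generate the homogeneous ideal of $Y(\lam,\ell)$.
\end{thm}

\begin{proof}
The zero set of a prime ideal is irreducible. Conversely, let $Y(\lam,\ell)$
be irreducible. The cases $\ell=0$ and $\ell=|\lam|$ are trivial. By repeated
use of Remark \ref{reduce}, we may assume that
$\lam_1\le\min(\ell,|\lam|-\ell)$. Lemma \ref{irr} and Propositions
\ref{prime} and \ref{inv} then show that $R(\lam,\ell)$ is a domain.
\end{proof}

\begin{cor}
In characteristic zero, the shuffle ideal is prime for every $\ell$ if and
only if $\lam_1=\dots=\lam_{n-1}$.
\end{cor}

\begin{proof}
Let $\lam=(r^{n-1},s)$. By Remark \ref{reduce}, we may assume that
$\lam_1\le\ell$. The numbers $n_j-k_j$ take at most two consecutive values, so
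Propositions \ref{prime} and \ref{inv} apply.

If instead $\lam_1>\lam_{n-1}$, take $\ell=\lam_{n-1}+1$ and replace each
$\lam_i$ by $\min(\lam_i,\ell)$. If $Y(\lam,\ell)$ were irreducible, Lemma
\ref{irr} would apply with $r=\ell$ and $\rho=0$. Then $s_2=0$, so at most one
part would be smaller than $\ell$. But there are at least two such parts.
\end{proof}

\end{document}
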